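\documentclass[12pt,fleqn]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\renewcommand{\th}{\theta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\title{On the continuity of the measure of the spectrum\\ of analytic quasiperiodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lebesgue measures of the spectrum and of the absolutely continuous spectrum of
one-frequency analytic Schr\"odinger operators are jointly continuous in the frequency and the
potential at every irrational frequency. For the absolutely continuous spectrum we also obtain
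continuity at rational frequencies, under a generic condition.
\end{abstract}

\section{Introduction}

A one-frequency quasiperiodic Schr\"odinger operator acts on $\ell^2(\Z)$ by
\begin{equation}\label{H}
(H_{\beta,\th}\varphi)(n)=\varphi(n-1)+\varphi(n+1)+v(\th+n\beta)\varphi(n),
\qquad \beta\in\R,\quad \th\in\T=\R/\Z .
\end{equation}
It models an electron on a planar lattice in a magnetic field with flux $2\pi\beta$ per cell. The
choice $v(\th)=2\lambda\cos2\pi\th$ gives the almost Mathieu operator. We write $\|f\|_t$ for the
supremum norm on the strip $|\im\th|<t$. We fix $h>0$ and take $v$ in the Banach space $\mathcal A_h$
of real functions on $\T$ with a bounded analytic extension to $|\im\th|<h$.

As in \cite{AMS,JMarx}, set
\[
S_+(\beta,v)=\bigcup_{\th}\sigma(H_{\beta,\th}),\qquad
S_-(\beta,v)=\bigcap_{\th}\sigma_{\rm ac}(H_{\beta,\th}).
\]
For irrational $\beta$ these are the spectrum and the absolutely continuous spectrum of any one of the
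operators \eqref{H}. Lebesgue measure is denoted by $|\cdot|$, and symmetric difference by $\triangle$.

The set $S_+$ moves continuously in the Hausdorff metric, but $|S_+|$ can be discontinuous at rational
$\beta$ \cite{AMS}. Its behaviour near an irrational $\al$ has mostly been studied with $v$ fixed and
$\beta$ running through the continued fraction convergents of $\al$. Along these fractions, or a
subsequence of them, convergence of $|S_+|$ was proved for $\al$ of unbounded type \cite{Last}, for
positive Lyapunov exponents \cite{JK,JMavi}, and for singular Jacobi matrices \cite{BJK}. Convergence of
both $S_+$ and $S_-$ was proved for analytic $v$ by Jitomirskaya and Marx \cite{JMarx}; see \cite{CGYZ}
for $S_-$ in Gevrey classes and \cite{HJ} for a recent summary.

Whether $|S_\pm|$ are continuous functions is a different problem. A convergent $p/q$ has fewer than
$q$ gaps and lies within $q^{-2}$ of $\al$. An arbitrary nearby frequency may open any number of small
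gaps. Upper semicontinuity is known \cite{Last,Shamis}. As reported in \cite[Section 1.2]{JMarx}, Avila
and Krikorian announced joint continuity in $(\beta,v)$ when $\beta$ is confined to a Diophantine class
with fixed constants. For the almost Mathieu operator the measures are given by the Aubry--Andr\'e
formula, and Gorodetski and Kleptsyn \cite{GK} recently showed that Lebesgue measure restricted to $S_-$
is weak-$*$ continuous in $(\beta,\lambda)$, rational $\beta$ included. Jitomirskaya and Marx
\cite[Section 1]{JMarx} ask how $|S_-|$ behaves at the rationals for general $v$.

We prove continuity with no arithmetic condition and no assumption on the Lyapunov exponent.

\begin{theorem}\label{main}
Let $\beta_j\to\al$ in $\R$ and $v_j\to v$ in $\mathcal A_h$.
\begin{enumerate}
\item[(i)] If $\al$ is irrational, then $|S_\pm(\beta_j,v_j)\,\triangle\,S_\pm(\al,v)|\to0$.
\item[(ii)] If $\al=P/Q$ in lowest terms, and $H_{\al,\th}$ has $Q-1$ open gaps for at least one $\th$,
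then $|S_-(\beta_j,v_j)\,\triangle\,S_-(\al,v)|\to0$.
\end{enumerate}
\end{theorem}

The $\beta_j$ may be rational or irrational. The hypothesis of (ii) holds at all rationals for the almost
Mathieu operator with $\lambda\ne0$, and for a dense $G_\delta$ set of $v\in\mathcal A_h$. For these
potentials $|S_-(\beta,v)|$ is therefore continuous on the whole line. The hypothesis cannot be omitted
from (ii). These facts are checked at the end of the paper. When the hypothesis fails, we do not decide
whether $|S_-|$ is continuous at $P/Q$ as a function of $\beta$ alone.

To state the main estimate, let
\[
A(\th)=\begin{pmatrix}E-v(\th)&-1\\1&0\end{pmatrix},\qquad
A^{(n)}(\th)=A(\th+(n-1)\beta)\cdots A(\th).
\]
Let $L(E)=\inf_n\frac1n\int_\T\log\|A^{(n)}\|\,d\th$ be the Lyapunov exponent, and let $N(E)$ be the
integrated density of states, averaged over $\th$. For irrational $\beta$ and $E\notin S_+$, the label
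$k(E)$ is the integer with $N(E)-k(E)\beta\in\Z$.

\begin{theorem}\label{tail}
Given $h,M,\gamma>0$, there are $C,c>0$ such that for every $v$ with $\|v\|_h\le M$, every irrational
$\beta$, and every convergent denominator $q$ of $\beta$,
\[
\bigl|\{E\notin S_+(\beta,v):\ L(E)\ge\gamma,\ |k(E)|>q^3\}\bigr|\le Ce^{-cq}.
\]
\end{theorem}

The constants do not depend on $\beta$. This is what allows us to control all nearby frequencies at once.

The proof develops an idea of Jitomirskaya, Konstantinov and Krasovsky \cite{JKK}. They start the period
of the critical almost Mathieu operator at a bond which is small in the chiral gauge. The corner elements
of the Floquet matrix are then small, and so is the total bandwidth. The operator \eqref{H} has no small
bonds. However, if $L(E)>0$, every solution has \emph{weak links}: sites where it is exponentially smaller
than nearby. Corner elements placed at such a site act on the solution as if they were exponentially
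small. Since the site depends on $E$, we use trial functions where \cite{JKK} uses Lidskii's inequalities.
Where $L=0$, we combine a Chambers-type formula with the conjugation method of Fayad and Krikorian
\cite{FK}, as developed in \cite{AFK,AF}.

\section{Proof of Theorem \ref{tail}}

For a solution of $H_{\beta,\th}\psi=E\psi$ we write $\Psi(n)=(\psi(n),\psi(n-1))^T$, so that
$\Psi(n)=A^{(n)}(\th)\Psi(0)$. We use the following standard facts (see \cite{DF}).
\begin{enumerate}
\item[(F1)] The measure $dN$ has no atoms, its support is $S_+$, and $L(E)=\int\log|E-E'|\,dN(E')$.
Moreover, $L>0$ outside $S_+$.
\item[(F2)] $E\notin S_+$ if and only if the cocycle $(\beta,A)$ is uniformly hyperbolic. This is an open
condition in $(\beta,v)$.
\item[(F3)] Let $\beta$ be irrational and $E\notin S_+$. Up to a factor there is one solution which is
square summable at $-\infty$. The direction $u(\th)\in\R/\pi\Z$ of its vector $\Psi(0)$ is continuous in
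$\th$ and has degree $\pm k(E)$. A nonzero label belongs to at most one gap, and that gap is bounded.
\item[(F4)] $S_-$ differs from $\{E:L(E)=0\}$ by a null set. For rational $\beta$ this is Floquet theory.
For irrational $\beta$ it follows from Kotani theory and the continuity of $L$ in $E$ \cite{BJ}.
\end{enumerate}

In this section $\beta$ is irrational, $\|v\|_h\le M$, $|E|\le M+2$ and $L(E)\ge\gamma$. Constants
depend only on $h,M,\gamma$. We let $p/q$ be a convergent of $\beta$ and $q'$ the next denominator, so
that $|q\beta-p|<1/q'$. We assume that $q$ is large, since for bounded $q$ the theorem is trivial.

\subsection{Weak links}

The first step of the next proof is in the spirit of \cite{JK}.

\begin{lemma}\label{link}
There is $c_0>0$ with the following property. If $\psi$ is a complex solution of $H_{\beta,\th}\psi=E\psi$
at the sites $a\le n<a+2q$, and $\Psi(a)\ne0$, then
\[
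\min_{a\le n<a+2q}|\Psi(n)|\le e^{-c_0q}\max_{a\le n<a+2q}|\Psi(n)| .
\]
\end{lemma}

\begin{proof}
Let $r$ be large, and let $f$ be the sum of the squares of the entries of $A^{(r)}$. Then
$\|f\|_h\le e^{Cr}$, while $f\ge2$ on $\T$ and $\max_\T f\ge e^{2\gamma r}$. A Fourier partial sum of
degree $K\le Cr$ approximates $f$ on $\T$ to within $1$. By Bernstein's inequality, this partial sum is at
least half its maximum on an interval of length $1/(2\pi K)$. On that interval
$\|A^{(r)}\|\ge e^{\gamma r}/3$.

Take $r=\lfloor cq\rfloor\le q$, with $c$ so small that the interval has length at least $3/q$. Any $q$
consecutive points of a $\beta$-orbit lie within $1/q$ of the $q$ points of a shifted grid $\Z/q$. Hence
there is $b\in[a,a+q)$ with $\|A^{(r)}(\th+b\beta)\|\ge e^{\gamma r}/3$.

Let $U_n\in SU(2)$ have first column $\Psi(n)/|\Psi(n)|$. Then $U_{n+1}^{-1}A(\th+n\beta)U_n$ is upper
triangular, with diagonal entries $(|\Psi(n+1)|/|\Psi(n)|)^{\pm1}$ and a bounded off-diagonal entry $y_n$.
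The product of these matrices over $b\le n<b+r$ has off-diagonal entry
\[
\sum_{n=b}^{b+r-1}y_n\,\frac{|\Psi(b+r)|\,|\Psi(b)|}{|\Psi(n+1)|\,|\Psi(n)|}.
\]
Therefore $e^{\gamma r}/3\le Cr(\max|\Psi|/\min|\Psi|)^2$, which proves the lemma.
\end{proof}

Put $\ell=2q$, $T(\th)=A^{(\ell)}(\th)$ and $D(E,\th)=\tr T(\th)$. Then $D(\cdot,\th)$ is the discriminant
of the $\ell$-periodic potential equal to $v(\th+n\beta)$ for $0\le n<\ell$. Its zeros
$z_1(\th)<\dots<z_\ell(\th)$ are real and continuous on $\T$.

\begin{lemma}\label{narrow}
If $|D(E,\th)|\le3$, then $\min_i|E-z_i(\th)|\le\eta:=20e^{-c_0q}$.
\end{lemma}

\begin{proof}
The periodic equation has a nonzero solution with $\psi(n+\ell)=\lambda\psi(n)$, where
$1/3\le|\lambda|\le3$. Let $a$ minimize $|\Psi(n)|$ over $0\le n<\ell$. We start the period at $a$. Let $J$
be the Floquet matrix on the sites $a\le n<a+\ell$ with corner elements $\mp\sqrt{-1}$. It is self-adjoint,
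and its eigenvalues are the $z_i(\th)$ whatever the value of $a$.

Let $\varphi$ be the restriction of $\psi$ to these sites. Only the first and last entries of
$(J-E)\varphi$ are nonzero, and their moduli are at most $4|\psi(a-1)|$ and $4|\psi(a)|$. Also
$|\Psi(n)|^2\le18\|\varphi\|^2$ for $0\le n<\ell$. By Lemma \ref{link},
$\|(J-E)\varphi\|\le4|\Psi(a)|\le\eta\|\varphi\|$.
\end{proof}

For the rest of the section $E\notin S_+$, $d=\min\{1,\dist(E,S_+)\}$, and $\psi$ is the real solution
from (F3). Put $\mu_a=\sum_{n<a}\psi(n)^2$. Let $f$ be a sequence equal to $1$ for $n<a$ and to $0$ for
large $n$, and let $g_n=f(n)-f(n-1)$. Then
$((H_{\beta,\th}-E)f\psi)(n)=g_{n+1}\psi(n+1)-g_n\psi(n-1)$, and so
\begin{equation}\label{cut}
d^2\mu_a\le2\sum_ng_n^2|\Psi(n)|^2 .\qquad\text{In particular,}\quad d^2\mu_a\le2|\Psi(a)|^2 .
\end{equation}
We shall place the increments of $f$ at weak links. Cutoffs adapted in this way to small bonds are used
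in \cite{BJK}.

\begin{lemma}\label{label}
(a) If $n\ge1$ and $|\Psi(n)|\ge2|\Psi(0)|$ for all $\th$, then $|k(E)|\le Cn$.

(b) $|k(E)|\le Cq\,(1+e^{-c_0q}/d)\log(3/d)$.
\end{lemma}

\begin{proof}
(a) The matrix $\Pi=A^{(n)}(A^{(n)})^T$ has eigenvalues $\rho^{\pm2}$, with $\rho\ge2$. We have
\[
F:=\Pi_{11}-\Pi_{22}+2i\Pi_{12}=(\rho^2-\rho^{-2})e^{2i\vartheta},
\]
where $\vartheta\in\R/\pi\Z$ is the top eigendirection. The direction $u(\th+n\beta)$ never equals the
bottom eigendirection, since otherwise $|\Psi(n)|=|\Psi(0)|/\rho$. Hence $|k(E)|$ is the modulus of the
winding number of $F$.

Now $F$ is analytic, $\|F\|_h\le e^{Cn}$, and $|F|\ge1$ on $\T$. The function
$y\mapsto\int_\T\log|F(\th+iy)|\,d\th$ is convex. It is nonnegative at $0$, where its slope is $-2\pi$
times the winding number. This gives $|k(E)|\le Cn$.

(b) Let $s=\lceil4e^{-c_0q}/d\rceil$. Split $[a,a+2qs)$ into $s$ blocks of length $2q$. Put $g_n=-1/s$ at
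one minimum point of $|\Psi|$ in each block, and $g_n=0$ elsewhere. By \eqref{cut} and Lemma \ref{link},
\[
d^2\mu_a\le4s^{-2}e^{-2c_0q}\mu_{a+2qs},\qquad\text{so}\qquad\mu_{a+2qs}\ge4\mu_a .
\]
Let $t=\lceil\log_2(3/d)\rceil$ and $n=1+2qst$. Then
$|\Psi(n)|^2\ge\frac12d^24^t\mu_1\ge4|\Psi(0)|^2$ for all $\th$, and (a) applies.
\end{proof}

\subsection{Total length of the gaps}

Let $\mathcal G$ be the set of $E\notin S_+$ with $L(E)\ge\gamma$ and $q^3<|k(E)|\le q'^3$. It suffices to
prove $|\mathcal G|\le Ce^{-cq}$ and to sum over $q$ and all later denominators. We distinguish two cases,
according to a large constant $C_2$ chosen in Case II. In one gap, the energies with $d\le\tau<1$ have
measure at most $2\tau$.

\bigskip
\underline{Case I: $q'\le e^{C_2q}$.}
Suppose that $E\in\mathcal G$ and $d\ge e^{-4C_2q}$. Lemma \ref{label}(b) gives
$|k|\le Cq^2(1+e^{-c_0q}/d)$. Since $|k|>q^3$, it follows that $d\le Cq^2e^{-c_0q}/|k|$. Thus
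\[
|\mathcal G|\le\sum_{q^3<|k|\le q'^3}2\Bigl(e^{-4C_2q}+\frac{Cq^2e^{-c_0q}}{|k|}\Bigr)
\le4e^{-C_2q}+Cq^3e^{-c_0q}.
\]

\bigskip
\underline{Case II: $q'>e^{C_2q}$.}
The energies in $\mathcal G$ with $d\le q'^{-4}$ have measure at most $4/q'$. The energies within $\eta$ of
an endpoint of one of the intervals $Z_i=z_i(\T)$ have measure at most $8q\eta$. We show that
$\mathcal G$ contains no other energy. Suppose that $E$ is one, and put $\varpi=2(q\beta-p)$.

First consider any $\th_1$ with $|D(E,\th_1)|\ge3$. The matrix $T(\th_1)$ has eigenvalues
$\lambda^{\pm1}$ with $|\lambda|>2.6$. The norms of $T$ and $\partial_\th T$ are at most $e^{Cq}$, so the
unit eigenvectors form a basis with condition number at most $e^{Cq}$. Hence there is $C_1$ such that, for
$|\th-\th_1|\le\sigma:=e^{-C_1q}$, the entries of $T(\th)^{\pm1}$ in this basis are within $1/10$ of those
of $\diag(\lambda,\lambda^{-1})^{\pm1}$.

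Let $(x,y)$ be the coordinates in this basis. For such $\th$, the matrix $T(\th)$ preserves the cone
$\mathcal C=\{|y|\le|x|\}$ and at least doubles $|x|$ on it. The inverse matrix does the same for the cone
$\{|x|\le|y|\}$ and for $|y|$. Take $C_2=3C_1$, so that $\sqrt{q'}\,|\varpi|\le\sigma/4$. We claim that
\begin{equation}\label{cone}
u(\th)\in\mathcal C\qquad\text{for }|\th-\th_1|\le\sigma/2 .
\end{equation}
If not, go back $t=\lfloor\sqrt{q'}\rfloor$ periods. The phases $\th-\varpi,\dots,\th-t\varpi$ stay within
$\sigma$ of $\th_1$, so $|\Psi(-t\ell)|\ge e^{-Cq}2^t|\Psi(0)|$. But \eqref{cut} gives
$|\Psi(-t\ell)|^2\le\mu_0\le2q'^8|\Psi(0)|^2$. These bounds are incompatible for large $q$, and
\eqref{cone} follows.

Next we count zeros. The matrices $A$ act on the angle variable in $\R$ by lifts which are continuous in
$E-v(\th)$. We choose the lift equal to translation by $\pi/2$ when $E=v(\th)$. Let $\widetilde T(\th)$ be
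the resulting lift of $T(\th)$. By Sturm oscillation theory, the translation number of
$\widetilde T(\th_1)$ is $\pi\nu(\th_1)$, where $\nu(\th_1)$ is the number of zeros $z_i(\th_1)$ above $E$.

Let $\widetilde u:\R\to\R$ be a continuous lift of $u$. Since $T(\th)u(\th)=u(\th+\varpi)$, there is an
integer $\nu_0$, independent of $\th$, such that
\[
\widetilde T(\th)\widetilde u(\th)=\widetilde u(\th+\varpi)+\pi\nu_0 .
\]
By \eqref{cone}, $\widetilde u(\th_1)$ and $\widetilde u(\th_1+\varpi)$ lie in the same lift
$\widetilde{\mathcal C}$ of $\mathcal C$. Also
$\widetilde T(\th_1)\widetilde{\mathcal C}\subset\widetilde{\mathcal C}+\pi\nu(\th_1)$. Consequently,
\begin{equation}\label{count}
\nu(\th_1)=\nu_0\qquad\text{whenever }|D(E,\th_1)|\ge3 .
\end{equation}

By our choice of $E$, each $Z_i$ either contains $[E-\eta,E+\eta]$ in its interior or is disjoint from it.

Suppose that all the $Z_i$ are disjoint from it. By Lemma \ref{narrow}, every phase can serve as $\th_1$.
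Then \eqref{cone} and the expansion of $\mathcal C$ give $|\Psi(t\ell)|\ge e^{-Cq}2^t|\Psi(0)|$ for all
phases and all $t\le\sqrt{q'}$. Taking $t$ to be a large constant multiple of $q$ in Lemma \ref{label}(a),
we obtain $|k(E)|\le Cq^2<q^3$. This is a contradiction.

Otherwise, let $i_-\le i_+$ be the least and the greatest index with $E\in Z_i$. The $Z_i$ with $i<i_-$ lie
below $E-\eta$, and those with $i>i_+$ lie above $E+\eta$. At a maximum point of $z_{i_-}$, all zeros are
farther than $\eta$ from $E$, and exactly $i_--1$ of them are below $E$. At a minimum point of $z_{i_+}$,
all zeros are again farther than $\eta$ from $E$, and exactly $i_+$ of them are below $E$. By Lemma
\ref{narrow}, $|D|>3$ at both points. This contradicts \eqref{count}.

Theorem \ref{tail} is proved.

\section{Proof of Theorem \ref{main}}

\subsection{Chambers-type formula}

We first bound the set of energies at which a discriminant is close to $\pm2$. Level sets of discriminants
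play a similar role in \cite{JMarx}.

\begin{lemma}\label{level}
Let $D(E)$ be the discriminant of any real $\ell$-periodic potential. For $0<\epsilon\le1$,
\[
\bigl|\{E\in\R:\ \bigl||D(E)|-2\bigr|\le\epsilon\}\bigr|\le C\sqrt\epsilon,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For such $E$ we have $D(E)=\pm2\cos\xi$, where $\xi$ is real or imaginary and $|\xi|\le2\sqrt\epsilon$.
Take a solution with $\psi(n+\ell)=\pm e^{i\xi}\psi(n)$. The gauge transformation
$\varphi(n)=e^{-i\xi n/\ell}\psi(n)$ makes it periodic or antiperiodic, and replaces the hopping by
$e^{\pm i\xi/\ell}$. Hence $E$ lies within $2(e^{|\xi|/\ell}-1)\le C\sqrt\epsilon/\ell$ of one of the
$2\ell$ periodic and antiperiodic eigenvalues.
\end{proof}

Write $f^*(\th)=\overline{f(\bar\th)}$. Let $\mathcal S_t$ be the group of matrices
\[
G=\begin{pmatrix}a&b^*\\b&a^*\end{pmatrix},\qquad aa^*-bb^*=1,
\]
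with $a,b$ bounded, analytic and $1$-periodic on $|\im\th|<t$. Conjugation by a fixed unitary matrix takes
analytic $SL(2,\R)$-valued maps to such matrices, and takes rotations to
$\Lambda_f=\diag(e^{if},e^{-if})$. From now on we regard $A$ as an element of $\mathcal S_h$. The product
$G^{(q)}$ is defined like $A^{(q)}$, and $f_{[l]}(\th)=\sum_{r=0}^{l-1}f(\th+r\beta)$.

We shall use the following estimate twice. Suppose that, on some strip, $G=\Lambda_f+O(\epsilon)$ and
$|\im f_{[l]}|\le\tau$ for all $l\le q$. If $qe^{2\tau}\epsilon\le1$, then
\begin{equation}\label{prod}
G^{(q)}=\Lambda_{f_{[q]}}\bigl(I+O(qe^{2\tau}\epsilon)\bigr).
\end{equation}
Indeed, $Y_l=\Lambda_{f_{[l]}}^{-1}G^{(l)}$ satisfies $Y_{l+1}=(I+O(e^{2\tau}\epsilon))Y_l$.

The next lemma is a form of the conjugation step of \cite{FK,AFK}. We prove it in order to keep track of
the constants.

\begin{lemma}\label{step}
For each $K\ge1$ there are $C,c>0$ with the following property. Let $0<\Delta<t$, $0<\eta\le1$,
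$0<\zeta\le c\eta$ and $|q\beta-p|\le1/q'$. Let $G\in\mathcal S_t$ satisfy
\[
\|G\|_t\le K,\qquad\|b\|_t\le\zeta,\qquad\|G^{(q)}-\Lambda_x\|_t\le\zeta,
\]
where $x$ is analytic and periodic, with $|\im x|\le K$ and $|e^{-2ix}-1|\ge\eta$ on the strip. Then there
is $W\in\mathcal S_{t-\Delta}$ such that, on $|\im\th|<t-\Delta$, we have $\|W-I\|\le C\zeta/\eta$, and the
lower left entry of $W(\th+\beta)^{-1}G(\th)W(\th)$ has modulus at most $C\eta^{-1}e^{-c\eta\Delta q'}$.
\end{lemma}

\begin{proof}
Put $\varpi=q\beta-p$. Let $G_\th$ and $T_\th$ be the M\"obius maps by which $G(\th)$ and $G^{(q)}(\th)$
act on the slope $w$ of a vector $(1,w)^T$. On $|w|\le1$ the map $G_\th$ has Lipschitz constant at most
$C$, and $|G_\th(0)|\le C\zeta$. On the same disc $T_\th(w)=e^{-2ix}w+r_\th(w)$, with
$|r_\th|,|\partial_wr_\th|\le C\zeta$. For periodic analytic functions $w$ define
\[
(\mathcal Fw)(\th)=\frac{w(\th+\varpi)-w(\th)-r_\th(w(\th))}{e^{-2ix(\th)}-1}.
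\]
Then
\begin{equation}\label{defect}
T_\th(w(\th))-w(\th+\varpi)=(e^{-2ix}-1)(w-\mathcal Fw)(\th).
\end{equation}
Let $\sigma=8/(\eta q')$. If $\sigma<y\le t$ and $\|w\|_y,\|\hat w\|_y\le1$, Cauchy's estimate gives
\begin{equation}\label{contr}
\|\mathcal Fw-\mathcal F\hat w\|_{y-\sigma}
\le\eta^{-1}\bigl(|\varpi|/\sigma+C\zeta\bigr)\|w-\hat w\|_y\le\tfrac14\|w-\hat w\|_y .
\end{equation}
Let $n=\lfloor\Delta/(2\sigma)\rfloor$ and $w=\mathcal F^n0$. Since $\|\mathcal F0\|_t\le C\zeta/\eta$,
\eqref{contr} shows that $|w|\le C\zeta/\eta$ and $|w-\mathcal Fw|\le4^{-n}$ on $|\im\th|<t-\Delta/2$.

Define $\hat w(\th+\beta)=G_\th(w(\th))$. Then $|\hat w|\le C\zeta/\eta\le1$ on this strip. The identity
$G^{(q)}(\th+\beta)G(\th)=G(\th+\varpi)G^{(q)}(\th)$ and \eqref{defect} give
\[
T_{\th+\beta}(\hat w(\th+\beta))=G_{\th+\varpi}\bigl(T_\th(w(\th))\bigr)=\hat w(\th+\beta+\varpi)+O(4^{-n}).
\]
Hence $|\hat w-\mathcal F\hat w|\le C\eta^{-1}4^{-n}$. By \eqref{contr},
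\[
\|w-\hat w\|_{y-\sigma}\le\tfrac14\|w-\hat w\|_y+C\eta^{-1}4^{-n},\qquad\sigma<y\le t-\Delta/2 .
\]
Applying this $n$ times, we get $\|w-\hat w\|_{t-\Delta}\le C\eta^{-1}4^{-n}$. Now take
\[
W=(1-ww^*)^{-1/2}\begin{pmatrix}1&w^*\\w&1\end{pmatrix}.
\]
The entry in question is a bounded multiple of $(\hat w-w)(\th+\beta)$, and
$n=\lfloor\eta\Delta q'/16\rfloor$.
\end{proof}

Fix $s>0$ with $2s\le h$, a matrix $B\in\mathcal S_{2s}$, and a periodic function $\phi$ which is bounded
and analytic on $|\im\th|<2s$ and real on $\R$. In the next two lemmas the constants, and the meaning of
``large $n$'', depend only on $s,B,\phi$. They do not depend on the irrational $\beta$ or on $A$.

Put $s_n=s(1+1/n)$ and $t_n=(s_n+s_{n+1})/2$, and let $\kappa>0$ be a small constant. We call
$B_n\in\mathcal S_{s_n}$ a \emph{frame of order $n$} if, with $G_n(\th)=B_n(\th+\beta)^{-1}A(\th)B_n(\th)$,
\[
\|B_n-B\|_{s_n}\le\kappa-1/n,\qquad\|G_n-\Lambda_\phi\|_{s_n}\le\kappa-1/n .
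\]
Let $a_n,b_n$ be the entries of $G_n$. We call $\|b_n\|_{s_n}$ the \emph{defect} of the frame. As $\kappa$
is small, $a_n(1+b_nb_n^*)^{-1/2}=e^{i\phi_n}$, where $\phi_n$ is periodic, real on $\R$, and
$\|\phi_n-\phi\|_{s_n}\le1$. Thus $G_n=\Lambda_{\phi_n}+O(\|b_n\|_{s_n})$.

Let $q_n<q_{n+1}<\cdots$ be consecutive convergent denominators of $\beta$. We allow the numbering to be
shifted. Call $n$ \emph{admissible} if $q_n\ge2^{(n-1)/2}$ and $\beta$ has a convergent denominator
$\hat q$ with $\min\{\hat q,q_n/\hat q\}\ge2^{n/4-1}$. In the usual numbering every $n\ge2$ is admissible:
take $\hat q=q_{\lfloor n/2\rfloor}$ and use $q_{l+2}\ge2q_l$.

\begin{lemma}\label{chambers}
Let $n$ be large and admissible, and let $B_n$ be a frame of order $n$ with defect at most $e^{-q_n/n^5}$.
Then there is a real constant $x$ such that
\begin{equation}\label{Ch}
\|G_n^{(q_n)}-\Lambda_x\|_{t_n}\le2^{-n/5}.
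\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_n$ and $f=\phi_n$, and let $\bar f$ be the mean of $f$, a real number. All norms are taken on
$|\im\th|<t_n$. There $\|f'\|\le Cn^2$ and $\|f''\|\le Cn^4$. Let $g$ have mean zero. Applying the
Denjoy--Koksma inequality on horizontal lines, to blocks of length $\hat q$, we find for $l\le q$
\begin{equation}\label{DK}
\|g_{[l]}\|\le2(q/\hat q)\|g'\|+\hat q\|g\|\le Cq2^{-n/4}(\|g\|+\|g'\|).
\end{equation}
With $g=f-\bar f$ this gives $|\im f_{[l]}|\le Cn^2q2^{-n/4}$. By \eqref{prod},
$G_n^{(q)}=\Lambda_{f_{[q]}}(I+O(2^{-n}))$.

Let $\delta=\beta-p/q$, where $p/q$ is the convergent, so that $|\delta|<q^{-2}$. By Taylor's formula,
\[
f_{[q]}(\th)=\sum_{l=0}^{q-1}f(\th+lp/q)+\delta\sum_{l=0}^{q-1}lf'(\th+l\beta)+O(n^4/q).
\]
The first sum contains only the Fourier modes divisible by $q$, so it equals $q\bar f+O(qe^{-cq/n^2})$.
Summation by parts and \eqref{DK} with $g=f'$ bound the second term by $Cn^42^{-n/4}$. Hence \eqref{Ch}
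holds with $x=q\bar f$.
\end{proof}

For a given frequency and potential, set
\[
X_n=\bigl\{E:\ \bigl||\tr A^{(q_n)}(0)|-2\bigr|\le n^{-4}\bigr\}.
\]
By Lemma \ref{level}, $|X_n|\le Cn^{-2}$ with an absolute constant.

\begin{lemma}[Chambers-type formula]\label{next}
Let $n$ be large and $q_{n+1}\ge2^{n/2}$. Let $B_n$ be a frame of order $n$ which has defect at most
$2^{-n/5}$ and satisfies \eqref{Ch} with a real constant $x$. Then
\begin{equation}\label{trace}
\tr A^{(q_n)}(\th)=2\cos x+O(2^{-n/5}),\qquad\th\in\T .
\end{equation}
If also $E\notin X_n$, there is a frame of order $n+1$ with defect at most $e^{-q_{n+1}/(n+1)^5}$.
\end{lemma}

\begin{proof}
We have $A^{(q_n)}(\th)=B_n(\th+q_n\beta)G_n^{(q_n)}(\th)B_n(\th)^{-1}$. On $\T$,
$B_n(\th+q_n\beta)=B_n(\th)+O(1/q_{n+1})$. This proves \eqref{trace}.

If $E\notin X_n$, then $2-2|\cos x|\ge n^{-4}/2$, and so $|e^{-2ix}-1|\ge n^{-2}$. Apply Lemma \ref{step}
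with $t=t_n$, $\Delta=t_n-s_{n+1}$, $\eta=n^{-2}$, $\zeta=2^{-n/5}$ and $q'=q_{n+1}$. Put $B_{n+1}=B_nW$.
Both $B_n$ and $G_n$ change by at most $Cn^22^{-n/5}\le1/n-1/(n+1)$. The new defect is at most
$Cn^2e^{-cq_{n+1}/n^4}\le e^{-q_{n+1}/(n+1)^5}$.
\end{proof}

Lemmas \ref{chambers} and \ref{next} can be applied alternately. This gives the following criterion.

\medskip
\noindent$(*)$ \emph{Let $m$ be large, and let all $n>m$ be admissible. Suppose that some frame of order $m$
has defect at most $2^{-m/5}$ and satisfies \eqref{Ch}. If $E\notin\bigcup_{n\ge m}X_n$, then $L(E)=0$.}
\medskip

Indeed, we obtain frames of all orders $n>m$, and
$L(E)\le\log\sup_\T\|G_n\|\le Ce^{-q_n/n^5}\to0$.

\subsection{Measure of the spectrum}

We write $S_\pm^j,L_j,N_j,k_j$ for the objects attached to $(\beta_j,v_j)$, and $S_\pm,L,N$ for those attached
to $(\al,v)$. All the spectra lie in one bounded interval.

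For any real $\al$, (F2) gives $|S^j_+\setminus S_+|\to0$. The moments of the density of states are
continuous in $(\beta,v)$, so $dN_j\to dN$ weakly. By (F1), $N_j\to N$ pointwise. Since
$\log|\cdot|$ is locally integrable, also $L_j\to L$ in $L^1_{\rm loc}(\R)$. With (F4), this gives
$|S_-^j\setminus S_-|\to0$.

It remains to estimate $|S_\pm\setminus S_\pm^j|$, and here we may assume that every $\beta_j$ is irrational.
Indeed, by what was just proved, a rational $\beta_j$ has an irrational $\beta_j'$ within $1/j$ of it such
that $|S_\pm(\beta_j',v_j)\setminus S_\pm^j|<1/j$.

We begin with $S_-$. In each of the two cases below we choose $m=m(j)\to\infty$ and a numbering of the
denominators of $\beta_j$, both independent of $E$. We then check that, for almost every $E\in S_-$, the
assumptions of $(*)$ on the numbering and on the frame hold for $(\beta_j,v_j)$ when $j$ is large. Since
$|\bigcup_{n\ge m}X_n|\le C/m\to0$, dominated convergence and (F4) then give
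\begin{equation}\label{minus}
|S_-\setminus S_-^j|\to0 .
\end{equation}

\bigskip
\underline{Case I: $\al$ is irrational.}
We use a theorem of Avila, Fayad and Krikorian \cite{AFK}: for analytic $v$, irrational $\al$ and almost
every $E$ with $L(E)=0$, the cocycle $(\al,A)$ is analytically conjugate to a cocycle of rotations. Thus
\begin{equation}\label{rot}
B(\th+\al)^{-1}A(\th)B(\th)=\Lambda_{\phi(\th)},
\end{equation}
with $B\in\mathcal S_{3s}$ and $\phi$ bounded and analytic on the same strip, for some $s\in(0,h/3]$
depending on $E$. (An antiperiodic conjugacy is made periodic by the factor $\Lambda_{\pi\th}$.) The function
$\phi$ is periodic because $A$ is homotopic to a constant.

Use the usual numbering. Let $m(j)\to\infty$ so slowly that $q_m$ is the same for $\beta_j$ and $\al$, and
$|\beta_j-\al|+\|v_j-v\|_h\le e^{-q_m}$. For large $j$, the matrix $B$ itself is then a frame of order $m$
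for $(\beta_j,v_j)$, with defect $O(e^{-q_m})$. It satisfies \eqref{Ch} by Lemma \ref{chambers}.

\bigskip
\underline{Case II: $\al=P/Q$, as in (ii).}
Let $D(E,\th)=\tr A^{(Q)}(\th)$, computed for $(\al,v)$. We first show that almost every $E\in S_-$
satisfies $|D(E,\th)|<2$ for all $\th$. Suppose that $E\in S_-$ and $D(E,\th_0)=\pm2$. Then $\th_0$ is an
extremum of $D(E,\cdot)$, so $\partial_\th D=0$ there. If $\partial_ED\ne0$, then $E$ is a critical value
of a local analytic solution $e(\th)$ of $D(e(\th),\th)=\pm2$. Such values form a null set. If
$\partial_ED=0$, the polynomial $D(\cdot,\th_0)^2-4$ has a multiple root. Its algebraic discriminant is
analytic in $\th_0$ and, by hypothesis, not identically zero. This leaves finitely many $\th_0$ and $E$.

Fix $E$ with $|D(E,\cdot)|<2$. The fixed point of the elliptic matrix $A^{(Q)}(\th)$ in the hyperbolic plane
is analytic in $\th$, and $A(\th)$ maps it to the fixed point at $\th+\al$. This gives \eqref{rot} again.
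The function $x(\th)=\sum_{l<Q}\phi(\th+l\al)$ satisfies $2\cos x=D$. Choose $\eta\in(0,1]$ and
$t\in(0,h/2]$ so that $B,\phi$ are bounded and analytic on $|\im\th|<2t$, and $|e^{-2ix}-1|\ge\eta$ there.

For large $j$, $P/Q$ is a convergent of $\beta=\beta_j$. Let $R=R_j\to\infty$ be the next denominator. Then
$|Q\beta-P|<1/R$, and $\dist(l\beta,\Z)\ge1/(2R)$ for $0<|l|<R$. Conjugating the cocycle of $(\beta_j,v_j)$
by $B$ gives $G=\Lambda_\phi+o(1)$ and $G^{(Q)}=\Lambda_x+o(1)$ on $|\im\th|<t$. Apply Lemma \ref{step} with
$q=Q$, $q'=R$ and $\Delta=t/2$. We get a matrix $\widetilde B=B+o(1)$ which conjugates this cocycle to
\[
\widetilde G=\Lambda_f+O(e^{-c_1R}),\qquad f=\phi+o(1),\qquad|\im\th|<t/2 .
\]
Here $f$ is real on $\R$, and $c_1>0$ does not depend on $j$.

Solving the cohomological equation for the Fourier modes $0<|l|<R$, we can write
\[
f(\th)=\bar f+g(\th+\beta)-g(\th)+O(e^{-cR}),\qquad|g'(\th)|\le CR,\qquad|\im\th|<t/4,
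\]
with $g$ real on $\R$. Thus $|\im g|\le CR|\im\th|$. We can therefore fix $s\le t/8$, independent of $j$,
such that $|\im f_{[l]}|\le c_1R/4$ for $l\le R^2$ and $|\im\th|<2s$.

Put $m=\lfloor\log_2R\rfloor$. Number the denominators of $\beta$ so that $q_m\le R^2<q_{m+1}$. Then
$\dist(q_m\beta,\Z)<R^{-2}$, so $f_{[q_m]}=q_m\bar f+O(1/R)$. By \eqref{prod},
\[
\|\widetilde G^{(q_m)}-\Lambda_{q_m\bar f}\|_{2s}\le C/R\le2^{-m/5}.
\]
Hence $\widetilde B$ is a frame of order $m$ with the properties required in $(*)$. Finally, every $n>m$ is
admissible. Indeed, $q_{m+1}>2^{2m}$ gives $q_n\ge2^{n/2}$, and we may take $\hat q=R$ for $n\le4m$ and
$\hat q=q_{\lfloor n/2\rfloor}$ for $n>4m$.

\bigskip
This proves \eqref{minus}, and with it both statements about $S_-$.

We turn to $S_+$, with $\al$ irrational. Since $S^j_-\subset S^j_+$, (F4) and \eqref{minus} dispose of the
energies with $L(E)=0$. Fix $\gamma>0$ and a convergent denominator $q$ of $\al$. For large $j$, $q$ is also
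a convergent denominator of $\beta_j$. An energy $E\in S_+\setminus S_+^j$ with $L(E)\ge2\gamma$ is of one of
three kinds.
\begin{itemize}
\item $L_j(E)<\gamma$. The measure of these energies tends to $0$, because $L_j\to L$ in $L^1_{\rm loc}$.
\item $L_j(E)\ge\gamma$ and $|k_j(E)|>q^3$. By Theorem \ref{tail}, these have measure at most $Ce^{-cq}$,
uniformly in $j$.
\item $|k_j(E)|\le q^3$. If this holds for infinitely many $j$, then $N(E)\in\Z\al+\Z$. By (F1), $N$ takes
each value at most twice on $S_+$, so there are only countably many such $E$. Hence the measure of the
energies of this kind tends to $0$.
\end{itemize}
Letting $j\to\infty$, then $q\to\infty$, and then $\gamma\to0$, we obtain $|S_+\setminus S_+^j|\to0$.
Theorem \ref{main} is proved.

\bigskip
We finish with the claims made about the hypothesis of (ii).

For $v=2\lambda\cos2\pi\th$, Chambers' formula reads $D(E,\th)=D_0(E)-2\lambda^Q\cos2\pi Q\th$. A closed gap
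requires $D_0'(E)=0$ and $D=\pm2$. For $\lambda\ne0$ this happens at finitely many $\th$ only.

For a given $P/Q$ the hypothesis is open in $v$, and a standard argument shows that it is dense. Add $y$ to
the potential at the last site of one period, using a trigonometric polynomial. This multiplies the real
monodromy matrix on the left by $\bigl(\begin{smallmatrix}1&-y\\0&1\end{smallmatrix}\bigr)$. Its lower left
entry, a nonzero polynomial in $E$, is unchanged. A closed gap requires the monodromy matrix to be $\pm I$,
which is therefore possible for finitely many $y$ only.

Finally, let $\beta_j=\al=1/2$, $v=\lambda\cos4\pi\th$ with $0<\lambda<1$, and $v_j=v+j^{-1}\cos2\pi\th$.
Then $S_-=[-2+\lambda,2-\lambda]$. For the potential $v_j$, the energy $\lambda\cos4\pi\th$ lies in an open
gap whenever $\cos2\pi\th\ne0$. So $S_-^j$ misses $(-\lambda,\lambda)$ for every $j$, and the conclusion of
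(ii) fails.

\end{document}
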